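# A nonlinear Wiener lemma without monotonicity, with sharp bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Q. Sun proved that a strongly monotone $C^1$ map with localized gradient is invertible on every $\ell^p$. We prove a necessary and sufficient version for Lipschitz maps with summable off-diagonal decay. It needs neither monotonicity nor differentiability, and it allows overdetermined systems. A lower Lipschitz bound in one $\ell^p$ with $p<\infty$ implies such a bound in every $\ell^q$, and is equivalent to the existence of a localized left inverse. In contrast with the linear theory, $p=\infty$ must be excluded. For polynomial decay we find the optimal dependence on the condition number, and the optimal prefactor in the convergence rate of the Van Cittert iteration. We also answer Sun's question about the range $1\le p_0<2$.

## 1. Introduction

### 1.1. Setting

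The index sets $\Lambda,\Gamma$ are finite or countable. Each index has a position in $\mathbb Z^d$, and each position carries at most $N$ indices of either set. After rounding, this covers all relatively separated subsets of $\mathbb R^d$. We use the same letter for an index and its position. On $\mathbb Z^d$, $|\cdot|$ is the maximum norm. Sequences are real, and $p'$ is the exponent conjugate to $p$.

A map $f:\ell^\infty(\Lambda)\to\ell^\infty(\Gamma)$ is **localized** if there is a nonnegative $\omega\in\ell^1(\mathbb Z^d)$, called an envelope, such that
$$|f_i(x)-f_i(y)|\le\sum_{j\in\Lambda}\omega(i-j)\,|x_j-y_j|\qquad\text{for all }x,y,i.\tag{1}$$
For $s>d$, let $J_s(f)$ be the least $L$ such that $L(1+|k|)^{-s}$ is an envelope. For matrices this is the Jaffard norm.

A $C^1$ map on some $\ell^{p_0}$ whose gradient is bounded in the Jaffard norm satisfies (1). It extends to $\ell^\infty$ by taking coordinatewise limits along truncations.

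Let $K_p(f)$ and $\operatorname{Lip}_p(f)$ be the best constants in
$$\|x-y\|_p\le K_p(f)\|f(x)-f(y)\|_p,\qquad \|f(x)-f(y)\|_p\le \operatorname{Lip}_p(f)\|x-y\|_p\qquad(x,y\in\ell^p).$$
Schur's test gives $\operatorname{Lip}_p(f)\le N\|\omega\|_1$. We call $f$ **$\ell^p$-stable** if $K_p(f)<\infty$.

### 1.2. Previous results

**Nonlinear maps.** Sun [S, Theorem 4.1] considers a map $f$ on $\ell^{p_0}$, $2\le p_0\le\infty$. Its gradient is bounded and continuous in a matrix algebra with norm-controlled inversion, such as the Jaffard algebra, and satisfies
$$c^T\nabla f(x)c\ge m\|c\|_2^2,\qquad m>0.\tag{2}$$
He proves that $f$ is invertible on every $\ell^p$, and leaves the case $p_0<2$ open.

For differential subalgebras he also shows that the Van Cittert iteration $x_{n+1}=x_n-\alpha(f(x_n)-y)$ converges exponentially when $0<\alpha<m/(M+M^2)$, where $M=\operatorname{Lip}_2(f)$ [S, Theorem 6.1].

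Sun and Tang [ST] prove a fixed point theorem for well-localized differentiable maps that contract a Hilbert norm. They use it to treat $C^1$ maps $f$ for which $B^*f$ is strongly monotone for a fixed localized linear map $B$.

**Matrices.** The Jaffard algebra is inverse-closed [J], with polynomial norm control [GK]. For localized matrices, $\ell^p$-stability does not depend on $p\in[1,\infty]$ [ABK, SS1, Te]. With $\kappa_p=K_p(A)J_s(A)$, Shin and Sun [SS2] prove the following.

- $K_q(A)\le CK_p(A)\kappa_p^{D_0|1/p-1/q|}$, with an exponent $D_0$ produced by a bootstrap.
- $J_s(A^{-1})\le CK_2(A)\kappa_2^{s}$ for $s>d+1$. Their example shows that the exponent cannot be less than $s-1$.
- $J_s(A^n)\le Cn\,(nJ_s(A)/r)^sr^n$ for $s>d+1$, where $r=\|A\|_{2\to2}$.

Weighted versions of the first two results are in [FSS].

### 1.3. New results

**Theorem 1.** Let $f$ be localized, with $f(0)=0$. The following are equivalent.

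1. $K_p(f)<\infty$ for one $p\in[1,\infty)$.
2. $\sup_{1\le q\le\infty}K_q(f)<\infty$.
3. There is a localized $g:\ell^\infty(\Gamma)\to\ell^\infty(\Lambda)$ with $g\circ f=\mathrm{id}$.

Moreover, suppose $f:\ell^p(\Lambda)\to\ell^p(\Gamma)$ is a bi-Lipschitz bijection for one $p\in[1,\infty]$. Then it is one for every $p\in[1,\infty]$, and $f^{-1}$ is localized.

For the quantitative results put $\sigma=s-d>0$. For $0<\theta\le1$ and $\kappa\ge2$ define
$$\rho_\theta(\kappa)=\begin{cases}\kappa^{1/\min(\theta,\sigma)},&\sigma\ne\theta,\\ (\kappa\log\kappa)^{1/\theta},&\sigma=\theta.\end{cases}$$
Unless stated otherwise, the constants $c,C>0$ depend only on $d,N,s,p$.

**Theorem 2.** Let $f(0)=0$, $J_s(f)\le L$ and $K_p(f)\le K<\infty$. Assume one of the following.

- **(a)** $1\le p<\infty$. In this case put $\theta=1/p$.
- **(b)** $1\le p\le\infty$ and $f(\ell^p)$ is convex, as it is when $f$ is linear or onto. In this case put $\theta=1$.

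Let $\rho=\rho_\theta(\max(2,KL))$. Then $f$ has a left inverse $g$, and for all $1\le q\le\infty$,
$$K_q(f)\le CK\rho^{\,d|1/p-1/q|},\qquad J_s(g)\le CK\rho^{\,s}.$$

**Theorem 3 (sharpness).** Fix $d$, $s>d$, $p$, and one of the cases (a), (b). For arbitrarily large $\kappa$ there is a map $f$ in that case, with $N\le9$, $J_s(f)\le C$ and $K_p(f)\le C\kappa$, such that
$$K_q(f)\ge c\kappa R^{\,d|1/p-1/q|},\qquad J_s(g)\ge c\kappa R^{\,s},\qquad\text{where }R=\kappa^{1/\min(\theta,\sigma)}.\tag{3}$$
This holds for every $q$ and every left inverse $g$.

In case (a), $f$ can be taken real analytic. In case (b) it can be taken to be an invertible matrix which, if $p=2$, satisfies (2) with $m\ge c/\kappa$.

There is also a nearest-neighbour map with $K_\infty(f)<\infty$ and $K_q(f)=\infty$ for all $q<\infty$.

Thus Theorem 2 is sharp up to constants when $s\ne d+\theta$. When $s=d+\theta$ the powers of $\kappa$ are sharp, but we do not determine the logarithmic factor. For example, if $p=2$, $s>d+1$, $L=1$ and $K=\kappa$, the worst cases have the following exact orders.

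| Class of maps | $K_\infty(f)$ | Smallest $J_s(g)$ |
|---|---|---|
| linear, or bijective, or strongly monotone | $\kappa^{1+d/2}$ | $\kappa^{1+s}$ |
| all $\ell^2$-stable maps | $\kappa^{1+d}$ | $\kappa^{1+2s}$ |

Even for matrices, Theorems 2 and 3 identify the optimal exponent $D_0$ in the Euclidean setting. They also close the gap between $s-1$ and $s$ in [SS2].

**Theorem 4 (iterates).** Let $T:\ell^\infty(\Lambda)\to\ell^\infty(\Lambda)$ satisfy $J_s(T)\le L$ and $\operatorname{Lip}_p(T)\le r$, where $r>0$ and $1\le p\le\infty$. Put $R_n=\rho_1(\max(2,nL/r))$. For all $n\ge1$ and $1\le q\le\infty$,
$$\operatorname{Lip}_q(T^n)\le CR_n^{\,d|1/p-1/q|}r^n,\qquad J_s(T^n)\le CR_n^{\,s}r^n.$$
For $p=2$ and $s>d+1$, both orders of growth in $n$ are attained.

For matrices, the second bound removes a factor $n$ from the estimate in [SS2].

**Corollary 5.** Let $\Gamma=\Lambda$, $f(0)=0$ and $J_s(f)\le L$. Suppose that $\langle f(x)-f(y),x-y\rangle\ge m\|x-y\|_2^2$ on $\ell^2$, with $m>0$. Then $f$ is a bi-Lipschitz bijection of every $\ell^q$, and Theorem 2(b) applies with $p=2$ and $K=1/m$.

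Let $M=\operatorname{Lip}_2(f)$ and $0<\alpha<2m/M^2$. Then $\operatorname{Lip}_2(I-\alpha f)\le(1-2\alpha m+\alpha^2M^2)^{1/2}<1$. For any positive $r\ge\operatorname{Lip}_2(I-\alpha f)$ and any $x_0,y\in\ell^q$, the Van Cittert iterates satisfy
$$\|x_n-f^{-1}(y)\|_q\le CR_n^{\,d|1/2-1/q|}\,r^n\,\|x_0-f^{-1}(y)\|_q,$$
where $R_n=\rho_1(\max(2,n(1+\alpha L)/r))$. For $s>d+1$ the prefactor has order $n^{d|1/2-1/q|}$, which cannot be improved.

Finally we return to Sun's abstract setting, where the index set $\mathcal N$ is any countable set. Let $\mathcal A$ be a Banach algebra of matrices, continuously embedded in $\mathcal B(\ell^q)$ for each $1\le q\le\infty$. Assume it has norm control. This means that if $A\in\mathcal A$ is invertible on $\ell^2$, then $\|A^{-1}\|_{\mathcal A}$ is bounded by a continuous function on $[0,\infty)^2$ of $\|A\|_{\mathcal A}$ and $\|A^{-1}\|_{2\to2}$.

**Theorem 6.** Let $1\le p_0\le\infty$. Let $f:\ell^{p_0}\to\ell^{p_0}$ satisfy $f(0)=0$ and have a bounded continuous gradient with values in $\mathcal A$. The following are equivalent.

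- **(H)** Every $\nabla f(x)$ is invertible on $\ell^2$, and $\sup_x\|\nabla f(x)^{-1}\|_{2\to2}<\infty$.
- **(I)** For every $1\le p\le p_0$, $f$ is a diffeomorphism of $\ell^p$, and $\nabla(f^{-1})$ is bounded and continuous in $\mathcal A$.

If they hold, $f$ extends to a bi-Lipschitz bijection of $\ell^p$ for $p_0<p<\infty$. It also does so for $p=\infty$ if there are finite sets $\mathcal N_n\uparrow\mathcal N$ such that
$$\lim_{n\to\infty}\ \sup_{\|A\|_{\mathcal A}\le1}\ \sum_{j\notin\mathcal N_n}|A_{ij}|=0\quad\text{for each }i.\tag{4}$$

Condition (2) implies (H), and hypothesis (3.1) of [S] implies (4). So Theorem 6 contains [S, Theorem 4.1] and answers the question stated after it.

### 1.4. Method

The linear theory rests on Sjöstrand's estimate for the commutator of a matrix with a slowly varying cutoff $\phi$ [Sj]. Its direct nonlinear analogue fails, because $f(x+\phi h)-f(x)$ need not be close to $\phi\,(f(x+h)-f(x))$.

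Section 2 gives two replacements. The first averages over sharp cutoffs. Tessera [Te] noted that sharp cutoffs are wasteful for matrices, but Theorem 3 shows that for nonlinear maps the loss is unavoidable. The second uses $\phi$ to shift the time parameter of a path. The passage to a coarse lattice in Section 3 follows the linear arguments of [Sj, SS2, FSS].

## 2. Two cutoff inequalities

Let $f$ have envelope $\omega$. We use two elementary facts.

**(F1)** If $x^n\to x$ boundedly and coordinatewise, then $f(x^n)\to f(x)$ boundedly and coordinatewise. This follows from (1) by dominated convergence.

**(F2)** The inequalities defining $K_p(f)$ and $\operatorname{Lip}_p(f)$ hold for all $x,y\in\ell^\infty$ that differ in finitely many coordinates. To see this, apply them to the truncations $x^n,y^n$. By (1), the vectors $f(x^n)-f(y^n)$ are dominated by a fixed summable sequence. By (F1) they converge to $f(x)-f(y)$ in $\ell^1$, and hence in $\ell^p$.

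For a finitely supported $\phi:\mathbb Z^d\to[0,1]$ and $h\in\ell^\infty(\Lambda)$, set
$$(E^\theta_\phi h)_i=\sum_j\omega(i-j)\,|\phi(i)-\phi(j)|^\theta\,|h_j|.$$

**Lemma 7.** Let $p<\infty$ and $K_p(f)\le K$. For $x,y\in\ell^\infty$ put $h=y-x$ and $u=f(y)-f(x)$. Then
$$\|\phi^{1/p}h\|_p\le K\|\phi^{1/p}u\|_p+K\|E_\phi^{1/p}h\|_p.$$

*Proof.* For $0<t<1$, let $\chi_t$ be the indicator of $\{\phi>t\}$, and put $z^t=x+\chi_th$. Compare $z^t$ with $y$ when $\chi_t(i)=1$, and with $x$ when $\chi_t(i)=0$. In both cases (1) gives
$$|f_i(z^t)-f_i(x)|\le\chi_t(i)|u_i|+\sum_j\omega(i-j)|\chi_t(i)-\chi_t(j)|\,|h_j|.$$
By (F2), $\|\chi_th\|_p\le K\|f(z^t)-f(x)\|_p$. Take the $L^p(0,1)$ norm in $t$, and for each $i$ apply Minkowski's inequality to the sum over $j$. The lemma follows from
$$\int_0^1\chi_t(i)\,dt=\phi(i),\qquad\int_0^1|\chi_t(i)-\chi_t(j)|^p\,dt=|\phi(i)-\phi(j)|.\qquad\square$$

**Lemma 8.** Let $1\le p\le\infty$, and let $x:[0,1]\to\ell^\infty$ be Lipschitz. Suppose that all coordinates of $x$ and of $f\circ x$ are differentiable at $t\in(0,1)$. Let $h$ and $u$ be the respective vectors of derivatives. Then
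$$\|\phi u\|_p\le\operatorname{Lip}_p(f)\|\phi h\|_p+\|E^1_\phi h\|_p.\tag{5}$$
If $K_p(f)\le K$, then also
$$\|\phi h\|_p\le K\|\phi u\|_p+K\|E^1_\phi h\|_p.\tag{6}$$

*Proof.* For small $\varepsilon>0$ define $z_j=x_j(t+\varepsilon\phi(j))$. The vector $(z-x(t))/\varepsilon$ is supported in a fixed finite set and tends to $\phi h$. Write
$$\frac{f_i(z)-f_i(x(t))}{\varepsilon}=\frac{f_i(x(t+\varepsilon\phi(i)))-f_i(x(t))}{\varepsilon}+e_i^\varepsilon.$$
The first term on the right is supported in a fixed finite set and tends to $\phi u$. By (1),
$$|e_i^\varepsilon|\le\sum_j\omega(i-j)\frac{|x_j(t+\varepsilon\phi(j))-x_j(t+\varepsilon\phi(i))|}{\varepsilon}.$$

Each summand tends to $\omega(i-j)|\phi(i)-\phi(j)||h_j|$. It is bounded by $\operatorname{Lip}(x)\,\omega(i-j)(\phi(i)+\phi(j))$, which is summable over all pairs $(i,j)$. So the right side tends to $E^1_\phi h$ in $\ell^1$, and
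$$\limsup_{\varepsilon\to0}\|e^\varepsilon\|_p\le\|E_\phi^1h\|_p.$$
Apply (F2) to $z$ and $x(t)$, divide by $\varepsilon$, and let $\varepsilon\to0$. $\square$

## 3. Passing to a coarse lattice

Fix $p$, $\theta\in(0,1]$ and an integer $R\ge1$. For $a\in\mathbb Z^d$ define
$$\phi_a(k)=\min\{1,(2-|k-Ra|/R)_+\},\qquad [h](a)=\|\phi_a^\theta h\|_p.$$
If $h$ is bounded, so is $[h]$. The cubes $\Delta_a=Ra+[0,R)^d$ partition the lattice, and $\phi_a=1$ on $\Delta_a$. Put
$$\eta(R)=\sum_k\omega(k)\min(1,|k|/R)^\theta.$$
By dominated convergence, $\eta(R)\to0$ as $R\to\infty$.

For polynomial envelopes we use the notation
$$v(k)=(1+|k|)^{-s},\qquad \epsilon(R)=\begin{cases}R^{-\min(\theta,\sigma)},&\sigma\neq\theta,\\ R^{-\theta}\log(2R),&\sigma=\theta.\end{cases}$$
Splitting a convolution sum according to which argument is larger gives $v*v\le C_sv$, with $C_s\ge1$. The definition of $\rho_\theta$ gives, for all $\kappa\ge2$ and $t\ge1$,
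$$\kappa\,\epsilon(\lceil t\rho_\theta(\kappa)\rceil)\le Ct^{-\min(\theta,\sigma)}\log(2t).\tag{7}$$

**Lemma 9.** There is a sequence $\Omega\ge0$ on $\mathbb Z^d$, with $\|\Omega\|_1\le(9^d+7^d)N\eta(R)$, such that
$$\|E^\theta_{\phi_a}h\|_p\le(\Omega*[h])(a)\qquad(h\in\ell^\infty,\ a\in\mathbb Z^d).$$
If $\omega=Lv$, then $\Omega\le CL\epsilon(R)v$.

*Proof.* Define
$$\Omega(b)=N\eta(R)\quad(|b|\le4),\qquad \Omega(b)=N\sum_{|k-Rb|\le3R}\omega(k)\quad(|b|\ge5).$$
Consider the matrix $\omega(i-j)|\phi_a(i)-\phi_a(j)|^\theta$, restricted to the columns $j\in\Delta_b$. Since $|\phi_a(i)-\phi_a(j)|\le\min(1,|i-j|/R)$, its row and column sums are at most $N\eta(R)$.

If $|a-b|\ge5$, then $\phi_a(j)=0$. A nonzero entry then requires $|i-Ra|<2R$, and hence $|i-j-R(a-b)|<3R$. So in all cases the row and column sums are at most $\Omega(a-b)$. Apply Schur's test, use $\|1_{\Delta_b}h\|_p\le[h](b)$, and sum over $b$. This proves the convolution inequality.

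Each $k$ occurs in at most $7^d$ of the sums with $|b|\ge5$, and only if $|k|\ge2R$. This gives the bound on $\|\Omega\|_1$.

Now let $\omega=Lv$. Summing over shells gives
$$\eta(R)\le CL\Big(R^{-\theta}\sum_{n=1}^Rn^{\theta-\sigma-1}+R^{-\sigma}\Big)\le CL\epsilon(R).$$
For $|b|\ge5$, the $k$ that occur satisfy $|k|\ge R(1+|b|)/3$. Hence $\Omega(b)\le CLR^{-\sigma}v(b)$. $\square$

**Lemma 10.** Let $h,u$ be bounded, and suppose $[h]\le W*[u]$ with $0\le W\in\ell^1(\mathbb Z^d)$. Then
$$\|h\|_q\le C(d,N)\|W\|_1R^{\,d|1/p-1/q|}\|u\|_q\qquad(1\le q\le\infty),\tag{8}$$
and
$$|h_j|\le\sum_i\tilde\omega(j-i)|u_i|,\qquad\text{where }\ \tilde\omega(k)=\sum_{b:\,|k-Rb|\le3R}W(b).\tag{9}$$
The sequence $\tilde\omega$ is summable. If $W\le\lambda v$, then $\tilde\omega\le C\lambda R^sv$.

*Proof.* Apply Hölder's inequality on the cubes $\Delta_a$ and on the supports of the $\phi_a$, which have bounded overlap. This gives
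$$\|h\|_q\le CR^{\,d(1/q-1/p)_+}\|[h]\|_q,\qquad \|[u]\|_q\le CR^{\,d(1/p-1/q)_+}\|u\|_q.$$
Young's inequality now yields (8).

For $j\in\Delta_a$ we have
$$|h_j|\le[h](a)\le\sum_bW(b)\sum_{|i-R(a-b)|<2R}|u_i|.$$
In the inner sum $|j-i-Rb|<3R$, which proves (9). The sum defining $\tilde\omega(k)$ has at most $7^d$ terms, and each of them satisfies $1+|k|\le4R(1+|b|)$. Each $b$ occurs for at most $(7R)^d$ values of $k$. The last two assertions follow. $\square$

## 4. Proofs of the upper bounds

### Proof of Theorems 1 and 2

Let $f$ have any summable envelope, with $f(0)=0$ and $K_p(f)\le K$. Assume (a) or (b), and take the corresponding $\theta$. Choose $R$ so large that $K\|\Omega\|_1\le1/2$, and put
$$W=K\sum_{n\ge0}(K\Omega)^{*n},\qquad\text{so that }\ \|W\|_1\le2K.$$
For bounded $h$ and $u$, iteration shows that
$$[h]\le K[u]+K\Omega*[h]\quad\Longrightarrow\quad[h]\le W*[u].\tag{10}$$

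**Step 1: the local estimate.** We claim that
$$[y-x]\le W*[f(y)-f(x)]\qquad\text{for all }x,y\in\ell^\infty.\tag{11}$$
In case (a), this follows from Lemma 7, Lemma 9 and (10).

In case (b), first take $x,y$ finitely supported and put $u=f(y)-f(x)$. By convexity and injectivity, for each $0\le t\le1$ there is a unique $x(t)\in\ell^p$ with $f(x(t))=f(x)+tu$. This path is Lipschitz in $\ell^p$, and hence in $\ell^\infty$. So for almost every $t$ all of its countably many coordinates are differentiable.

At such $t$, (6), Lemma 9 and (10) give $[\dot x(t)]\le W*[u]$. Each $[\,\cdot\,](a)$ is a seminorm involving finitely many coordinates, so integrating in $t$ gives (11). General $x,y$ follow by truncation, (F1) and dominated convergence.

By (8) and (11),
$$K_q(f)\le CKR^{\,d|1/p-1/q|}\qquad(1\le q\le\infty).\tag{12}$$

**Step 2: the left inverse.** We use McShane's extension formula [M] in each coordinate. Put $D_j(z,z')=\sum_i\tilde\omega(j-i)|z_i-z_i'|$, which is a pseudometric. By (9) and (11), $|x_j-y_j|\le D_j(f(x),f(y))$. Define
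$$g_j(z)=\inf_{x\in\ell^\infty}\{x_j+D_j(z,f(x))\}.$$

Since $x_j\ge-D_j(f(x),0)$, we have $g_j(z)\ge-D_j(z,0)$. Taking $x=0$ gives $g_j(z)\le D_j(z,0)$. Thus $g(z)\in\ell^\infty$. The triangle inequality gives $|g_j(z)-g_j(z')|\le D_j(z,z')$, so $g$ has envelope $\tilde\omega$. When $z=f(y)$, the infimum is attained at $x=y$. Hence $g(f(y))=y$, and in particular $g(0)=0$.

**Step 3: Theorem 1.** Case (a) shows that statement 1 implies statement 3. Schur's test shows that 3 implies 2, and 2 trivially implies 1.

If $f$ is a bi-Lipschitz bijection on one $\ell^p$, case (b) applies. Every finitely supported $z$ lies in the range of $f$, so $f(g(z))=z$ for such $z$. By (F1), this identity extends to all $z\in\ell^\infty$. Both maps are localized and fix $0$, so they are mutually inverse Lipschitz maps on every $\ell^q$.

**Step 4: Theorem 2.** Let $\omega=Lv$ and $R=\lceil t\rho\rceil$. By Lemma 9 and (7), a sufficiently large $t=t(d,N,s,p)$ ensures both
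$$K\|\Omega\|_1\le\tfrac12\quad\text{and}\quad K\Omega\le v/(2C_s).$$
Then $(K\Omega)^{*n}\le2^{-n}v$ for all $n\ge0$, so $W\le2Kv$. Now (12) and the last assertion of Lemma 10 give the two bounds. $\square$

### Proof of the bounds in Theorem 4

Take $\theta=1$, $\omega=Lv$ and $R=\lceil R_n\rceil$. Given $x,y\in\ell^\infty$, consider the Lipschitz paths $x^k(t)=T^k(x+t(y-x))$. For almost every $t$, (5) and Lemma 9 give
$$[\dot x^{k+1}(t)]\le(r\delta_0+\Omega)*[\dot x^k(t)]\qquad(0\le k<n),$$
where $\delta_0$ is the unit for convolution. Iterating in $k$ and integrating in $t$, we obtain
$$[T^ny-T^nx]\le W*[y-x],\qquad W=(r\delta_0+\Omega)^{*n}.$$

By (7), $L\epsilon(R)\le Cr/n$. The binomial formula and the inequality $v^{*k}\le C_s^kv$ then give
$$W\le(r+Cr/n)^nv\le Cr^nv.$$
Lemma 10 gives both bounds. $\square$

### Proof of the bounds in Corollary 5

Expanding the square gives $\operatorname{Lip}_2(I-\alpha f)^2\le1-2\alpha m+\alpha^2M^2$. So for $y\in\ell^2$, the map $Tx=x-\alpha(f(x)-y)$ has a fixed point in $\ell^2$. Thus $f$ maps $\ell^2$ onto itself. Cauchy–Schwarz gives $K_2(f)\le1/m$, so Theorems 1 and 2(b) apply.

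For $y\in\ell^q$, the map $T$ fixes $f^{-1}(y)$, and $J_s(T)\le1+\alpha L$. Apply Theorem 4. $\square$

## 5. Sharpness

Sections 5.1–5.5 prove Theorem 3. Section 5.6 proves the sharpness claims in Theorem 4 and Corollary 5.

### 5.1. Layered matrices

The examples spread a point source over about $R^d$ sites and then refocus it.

Let $\Lambda$ be a disjoint union of finite layers $S_k$, where $k$ runs through a finite interval of integers. The first and last layers are singletons $\{o\}$ and $\{o'\}$. Let $P_k:\mathbb R^{S_{k-1}}\to\mathbb R^{S_k}$ be nonnegative matrices with row sums $1$ and column sums $|S_k|/|S_{k-1}|$. Put
$$\tilde P_k=(|S_{k-1}|/|S_k|)^{1/p}P_k.$$
By Schur's test, $\tilde P_k$ has $\ell^p$ operator norm at most $1$. It maps $|S_{k-1}|^{-1/p}1_{S_{k-1}}$ to $|S_k|^{-1/p}1_{S_k}$.

Write $x^{(k)}$ for the restriction of $x$ to $S_k$. Given positive numbers $a_k,b_k$, define
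$$(Ax)^{(k)}=\frac1{a_kb_k}\Big(x^{(k)}-\frac{b_k}{b_{k-1}}\tilde P_kx^{(k-1)}\Big),$$
omitting the second term in the first layer. Solving recursively gives
$$(A^{-1}u)^{(k)}=b_k\sum_{l\le k}a_l\,\tilde P_k\cdots\tilde P_{l+1}u^{(l)}.$$
Consequently
$$\|A^{-1}\|_{p\to p}\le\|b\|_p\|a\|_{p'},\qquad \langle A^{-1}1_{S_l},1_{S_k}\rangle=a_lb_k|S_l|^{1/p}|S_k|^{1/p'}\quad(l\le k).\tag{13}$$

We shall arrange that $J_s(A)\le C$, $\|A^{-1}\|_{p\to p}\le C\kappa$ and $|o-o'|\ge R$. We shall also find a set $U$ with $|U|\asymp R^d$ such that
$$\langle A^{-1}1_X,1_Y\rangle\ge c\kappa|X|^{1/p}|Y|^{1/p'}\tag{14}$$
for the three pairs $(X,Y)=(\{o\},U)$, $(U,\{o'\})$ and $(\{o\},\{o'\})$.

By Hölder's inequality, (14) gives $K_q(A)\ge c\kappa(|Y|/|X|)^{1/q-1/p}$. So the first two pairs give the first inequality in (3). The third pair gives $J_s(A^{-1})\ge c\kappa R^s$.

### 5.2. A matrix with $R=\kappa^{1/\sigma}$

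Let $R=2^\nu$ and $\kappa=R^\sigma$. For $0\le k\le2\nu$, let $S_k$ be a lattice cube of side $r_k=2^{\min(k,2\nu-k)}$. Place these cubes consecutively along the first axis. Let every entry of $P_k$ equal $1/|S_{k-1}|$. Put
$$b_k=2^{\sigma\beta(k)},\qquad a_k=\frac{r_k^\sigma}{b_k},\qquad \beta(k)=\begin{cases}k+\frac12\min(k,\nu-k),&k\le\nu,\\[2pt] \nu-\frac12\min(k-\nu,2\nu-k),&k\ge\nu.\end{cases}$$

The diagonal entries of $A$ are at most $1$. The entries joining $S_{k-1}$ to $S_k$ have size at most $Cr_k^{-\sigma-d}=Cr_k^{-s}$, and they join points at distance at most $3r_k$. Thus $J_s(A)\le C$.

For $k\le\nu$ we have
$$b_k\le\kappa2^{-\sigma(\nu-k)/2},\qquad a_k=2^{-\sigma\min(k,\nu-k)/2}.$$
For $k\ge\nu$ we have
$$b_k=\kappa2^{-\sigma\min(k-\nu,2\nu-k)/2},\qquad a_k\le2^{-\sigma(k-\nu)/2}.$$
Hence $\|b\|_1\le C\kappa$ and $\|a\|_1\le C$. Also $a_0=a_\nu=1$ and $b_\nu=b_{2\nu}=\kappa$. By (13), all requirements of §5.1 hold with $U=S_\nu$.

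### 5.3. A banded matrix with $R=\kappa$

Let $R=\kappa\ge8$ be a power of two, and let $n=2R-1$. For $1\le k\le R$, choose $\tau$ with $2^\tau\le k<2^{\tau+1}$ and set
$$S_k=\big\{(k,\lfloor k\lambda/2^\tau\rfloor):\ \lambda\in\{0,\dots,2^\tau-1\}^{d-1}\big\}.$$
Floors are taken coordinatewise. Distinct labels $\lambda$ give distinct points, so $|S_k|\asymp k^{d-1}$.

For $k\ge2$, give the point of $S_k$ with label $\lambda$ a parent in $S_{k-1}$. The parent has label $\lfloor\lambda/2\rfloor$ if $k$ is a power of two, and label $\lambda$ otherwise. Parent and child are at distance at most $3$. All points of $S_{k-1}$ have the same number of children, either $1$ or $2^{d-1}$. Let $P_k$ copy to each child the value at its parent.

For $R<k\le n$, let $S_k$ be the reflection of $S_{2R-k}$ in the hyperplane where the first coordinate equals $R$. Let $P_k$ average over the reflected children. All entries of all the $P_k$ lie in $\{0,1,2^{1-d}\}$.

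Put
$$b_k=\min(2^{k-1},R^{1/p'})\cdot\max(1,R^{1/p}2^{k-n}),\qquad a_k=1/b_k.$$
Since $1\le b_k/b_{k-1}\le4$, the matrix $A$ has bounded entries and bandwidth at most $3$. Moreover,
$$b_k\le R^{1/p'}+R2^{k-n},\qquad a_k\le2^{1-k}+R^{-1/p'}.$$
Thus $\|b\|_p\le4R$ and $\|a\|_{p'}\le4$, so $\|A^{-1}\|_{p\to p}\le16R$.

Let $U=\bigcup_{R/2\le k\le R}S_k$. On these layers $b_k=R^{1/p'}$, while $a_1=1$ and $b_n=R$. By (13), the left sides of (14) for the three pairs have orders $R^{1+d/p'}$, $R^{1+d/p}$ and $R$, as required.

Sections 5.2 and 5.3 prove (3) in case (b), for $\sigma\le1$ and $\sigma\ge1$ respectively.

**Strongly monotone examples.** Let $p=2$, and let $A$ be either of these matrices. On two copies of $\Lambda$ put
$$Z=\begin{pmatrix}0&-A^T\\A&0\end{pmatrix},\qquad G=Z+mI,\qquad m=\varepsilon/\kappa.$$
Since $Z$ is skew-symmetric, $G$ satisfies (2) and $\|Gx\|_2\ge\|Zx\|_2$. So both inverses have $\ell^2$ operator norm at most $C\kappa$, and
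$$\|G^{-1}-Z^{-1}\|_{2\to2}=m\|G^{-1}Z^{-1}\|_{2\to2}\le C\varepsilon\kappa.$$
The upper right block of $Z^{-1}$ is $A^{-1}$. For a small fixed $\varepsilon$, (14) therefore holds for $G$, with $X$ in the second copy and $Y$ in the first.

### 5.4. A nonlinear map with $R=\kappa^p$

Let $p<\infty$. Section 5.2 proves (3) in case (a) when $\sigma\le1/p$. For the remaining range we construct a banded map with $\kappa=R^{1/p}$. The idea is to force differences to be nearly discrete, so that an $\ell^1$ inequality becomes an $\ell^p$ inequality.

**A curve with a double point.** Define
$$\gamma(t)=\big(\cos2\pi t-1,\ \sin2\pi t,\ t-\sin(\pi t/2)\big),\qquad\Sigma=\{0,\pm1,\pm2\}.$$
This curve is Lipschitz and real analytic, and $\gamma(0)=\gamma(1)=0$. It satisfies
$$\operatorname{dist}(t-t',\Sigma)\le\|\gamma(t)-\gamma(t')\|_2.\tag{15}$$
Indeed, if $|t-t'|\le2$, the left side equals $\operatorname{dist}(t-t',\mathbb Z)$, which is at most $|e^{2\pi it}-e^{2\pi it'}|$. Otherwise it equals $|t-t'|-2$, which is bounded by the difference of the third coordinates.

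**Two weighted inequalities.** Take the construction of §5.3 with exponent $1$, so that $b_k=\max(1,R2^{k-n})$. Put $\mu_j=b_k/|S_k|$ for $j\in S_k$. Then
$$\mu_o=1,\qquad\mu_{o'}=R,\qquad\mu_j\asymp R^{1-d}\ \ (j\in U),\qquad\sum_{j\in U}\mu_j\asymp\sum_j\mu_j\asymp R.$$
Define $B$ by $(B\xi)_o=\xi_o$ and $(B\xi)^{(k)}=\xi^{(k)}-P_k\xi^{(k-1)}$ for $k\ge2$. Then $A(\mu\xi)=\mu B\xi$, with products taken coordinatewise. Since $\|A^{-1}\|_{1\to1}\le16R$,
$$\sum_j\mu_j|\xi_j|\le16R\sum_j\mu_j|(B\xi)_j|.\tag{16}$$

We have $B\mathbf 1=1_{\{o\}}$. Apply (16) to $\xi-\xi_o\mathbf 1$, and use
$$|\xi_o|\sum_{j\in U}\mu_j\le\sum_{j\in U}\mu_j|\xi_j|+\sum_j\mu_j|\xi_j-\xi_o|.$$
This gives
$$\sum_j\mu_j|\xi_j|\le CR\sum_{j\ne o}\mu_j|(B\xi)_j|+C\sum_{j\in U}\mu_j|\xi_j|.\tag{17}$$

**The maps.** Let $w_j=\mu_j^{1/p}$, $D=\operatorname{diag}(w)$ and $A_1=DBD^{-1}$. Form $A_2$ from $A_1$ by deleting row $o$ and adding the rows $x\mapsto x_j/\kappa$ for $j\in U$. The weights on adjacent layers are comparable, so both matrices have bounded entries and bandwidth at most $3$.

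If $\xi\in\Sigma^\Lambda$, then $|\xi_j|\asymp|\xi_j|^p$. Also $(B\xi)_j\in2^{1-d}\mathbb Z$, so $|(B\xi)_j|\le C|(B\xi)_j|^p$. Hence (16) and (17) imply, respectively for $l=1$ and $l=2$,
$$\|D\xi\|_p\le C\kappa\|A_lD\xi\|_p\qquad(\xi\in\Sigma^\Lambda).\tag{18}$$

Define
$$f^l(x)=\Big(A_lx,\ \big(w_j\gamma(x_j/w_j)\big)_{j\in\Lambda}\Big),\qquad l=1,2.$$
Then $f^l(0)=0$ and $J_s(f^l)\le C$. Given $x$ and $y$, (15) lets us write $y-x=D\xi+e$ with $\xi\in\Sigma^\Lambda$ and $\|e\|_p\le C\|f^l(y)-f^l(x)\|_p$. By (18),
$$\|y-x\|_p\le\|e\|_p+C\kappa\big(\|A_l(y-x)\|_p+C\|e\|_p\big)\le C\kappa\|f^l(y)-f^l(x)\|_p.$$
Thus $K_p(f^l)\le C\kappa$.

**Lower bounds.** Compare the inputs $0$ and $w$. The nonlinear outputs vanish at both.

For $f^1$, the outputs differ by the unit vector $A_1w=1_{\{o\}}$. Therefore
$$K_q(f^1)\ge\|w1_U\|_q\ge c\kappa R^{\,d(1/q-1/p)}.$$
Since $w_{o'}=\kappa$ and $|o-o'|\ge R$, every left inverse $g$ satisfies $J_s(g)\ge\kappa R^s$.

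For $f^2$, the output difference has norm $\kappa^{-1}\|w1_U\|_q\le CR^{\,d(1/q-1/p)}$, while $\|w\|_q\ge\kappa$. Therefore
$$K_q(f^2)\ge c\kappa R^{\,d(1/p-1/q)}.$$

The direct sum $f^1\oplus f^2$ has at most nine outputs at each position, and the same test inputs show that it satisfies (3).

### 5.5. Failure at $p=\infty$

On $\Lambda=\{1,2,\dots\}$ define
$$f(x)=\big(x_j-x_{j-1},\ \gamma(x_j)\big)_{j\ge1},\qquad\text{with }x_0=0.$$
Every $\xi\in\Sigma^\Lambda$ satisfies $\|\xi\|_\infty\le2\sup_j|\xi_j-\xi_{j-1}|$, where $\xi_0=0$. The decomposition argument following (18) then gives $K_\infty(f)<\infty$.

On the other hand, $f(1_{[1,n]})-f(0)$ has exactly two nonzero entries, both of modulus one. Hence $K_q(f)\ge(n/2)^{1/q}$ for every $n$. This completes the proof of Theorem 3. $\square$

### 5.6. Iterates

For $r$ times a unit shift, $J_s(T^n)=(1+n)^sr^n$. This attains the second bound of Theorem 4.

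For the first bound we use dispersion, as in the classical theory of difference schemes [Th]. Let $Q$ be the real, orthogonal, banded convolution operator on $\ell^2(\mathbb Z;\mathbb R^2)$ with symbol
$$\frac1{\sqrt2}\begin{pmatrix}e^{i\xi}&e^{i\xi}\\-e^{-i\xi}&e^{-i\xi}\end{pmatrix}.$$
Its eigenvalues are $e^{\pm i\psi(\xi)}$, where $\psi(\xi)=\arccos(2^{-1/2}\cos\xi)$, and $\psi''(0)=1$.

Choose $z\ne0$ whose Fourier transform is a smooth eigenvector for $e^{i\psi}$, supported in an interval where $\psi''\ge1/2$. Van der Corput's second derivative estimate [St, Chapter VIII] gives $\|Q^{\pm n}z\|_\infty\le Cn^{-1/2}$. For $1\le q\le2$,
$$\|z\|_2^2\le\|Q^{\pm n}z\|_q^q\,\|Q^{\pm n}z\|_\infty^{2-q}.$$
Taking real or imaginary parts, we get $\|Q^{\pm n}\|_{q\to q}\ge cn^{1/q-1/2}$. Since $Q^T=Q^{-1}$, duality covers $q\ge2$.

The tensor power $Q_d=Q^{\otimes d}$ therefore satisfies $\|Q_d^n\|_{q\to q}\ge cn^{d|1/2-1/q|}$. So $T=rQ_d$ attains the first bound of Theorem 4.

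For Corollary 5, take $f=I-Q_d/5$, $\alpha=1$, $y=0$ and $r=1/5$. We may take $m=4/5$, and $M\le6/5$, so $\alpha<2m/M^2$. The iteration map is $Q_d/5$. $\square$

## 6. Proof of Theorem 6

We use the Hadamard–Lévy theorem (see [P]): *a $C^1$ map between Banach spaces whose derivative is everywhere invertible, with uniformly bounded inverse, is a diffeomorphism onto the target space.*

The chain rule with $p=p_0$ shows that (I) implies (H).

Assume (H). Norm control gives $\sup_x\|\nabla f(x)^{-1}\|_{\mathcal A}<\infty$. For $x,y\in\ell^{p_0}$,
$$f(y)-f(x)=\Big(\int_0^1\nabla f(x+t(y-x))\,dt\Big)(y-x),\tag{19}$$
where the integral converges in $\mathcal A$.

Let $p\le p_0$. The embeddings $\ell^p\subset\ell^{p_0}$ and $\mathcal A\subset\mathcal B(\ell^p)$ are continuous. So (19) shows that $f$ is a $C^1$ map of $\ell^p$ into itself, and its derivatives have uniformly bounded inverses on $\ell^p$. By Hadamard–Lévy, $f$ is a diffeomorphism of $\ell^p$. The gradient $\nabla(f^{-1})(y)=\nabla f(f^{-1}(y))^{-1}$ is bounded in $\mathcal A$. It is continuous because $A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$. This proves (I).

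Now let $p>p_0$, and let $c_p$ be the norm of the embedding $\mathcal A\subset\mathcal B(\ell^p)$. Apply (19) to $f$ and to $f^{-1}$. It shows that both are Lipschitz on $\ell^{p_0}$ for the $\ell^p$ norm, with constants $c_p\sup\|\nabla f\|_{\mathcal A}$ and $c_p\sup\|\nabla(f^{-1})\|_{\mathcal A}$. If $p<\infty$, they extend by density to mutually inverse maps with the same constants.

For $p=\infty$, (4) and (19) show the following. If a sequence in $\ell^{p_0}$ is bounded in $\ell^\infty$ and converges coordinatewise, then so do its images under $f$ and $f^{-1}$. Interlacing two sequences shows that the limits of the images depend only on the original limit. This defines extensions of both maps to $\ell^\infty$. The Lipschitz bounds and both inverse identities pass to the limit along truncations. $\square$

## 7. Application to companded sampling

Let $(\varphi_j)_{j\in\Lambda}$ and $(\psi_i)_{i\in\Gamma}$ be Riesz sequences in $L^2(\mathbb R^d)$ with
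$$|\varphi_j(t)|\le C(1+|t-j|)^{-s},\qquad|\psi_i(t)|\le C(1+|t-i|)^{-s}.$$
Let $F:\mathbb R\to\mathbb R$ be Lipschitz with $F(0)=0$. The sampling map of [S] is
$$f_i(x)=\Big\langle F\Big(\sum_jx_j\varphi_j\Big),\psi_i\Big\rangle.$$
Let $P$ be the orthogonal projection onto the closed span of the $\psi_i$. Let $\delta$ be the supremum of $\|h-Ph\|_2$ over unit vectors $h$ in the closed span of the $\varphi_j$.

**Corollary 11.** If $f$ is $\ell^p$-stable for one finite $p$, then it is $\ell^q$-stable for all $1\le q\le\infty$, and it has a left inverse $g$ with $J_s(g)<\infty$. This holds in particular if, for some $\lambda\ne0$,
$$\mu:=\operatorname{Lip}\big(t\mapsto t-\lambda F(t)\big)<\sqrt{1-\delta^2}.$$
This threshold is optimal.

Sun's Theorem 7.1 requires $F\in C^1$ and $\mu<\sqrt{1-\delta^2}/(\delta+\sqrt{1-\delta^2})$. The larger threshold appears in [S, Remark 7.8] for $p=2$ only.

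*Proof.* Since $\int|\varphi_j\psi_i|\le C(1+|i-j|)^{-s}$, we have $J_s(f)<\infty$. Theorem 2(a) gives the first assertion.

For $h_1,h_2$ in the closed span of the $\varphi_j$, the triangle inequality gives
$$|\lambda|\,\|P(F(h_1)-F(h_2))\|_2\ge\big(\sqrt{1-\delta^2}-\mu\big)\|h_1-h_2\|_2.$$
With the Riesz bounds, this gives $K_2(f)<\infty$.

For optimality, let $0<\mu<1$ and $F(t)=t+\mu|t|$. Take a single sampler $\psi=1_{[0,1]^d}$. Take a single generator $\varphi$, supported on $[0,1]^d$, with values $\pm1$ there and integral $-\mu$. Then $\sqrt{1-\delta^2}=\mu$ and $\langle F(\varphi),\psi\rangle=0$. So $f$ is not injective. $\square$
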